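# A short proof of the particle convergence rate for second-order PDEs on Wasserstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Ekren and Zhang proved that the $N$-particle approximation of a Hamilton–Jacobi equation on $\mathcal P(\mathbb T^d)$, with a non-convex Hamiltonian and both idiosyncratic and common noise, converges at rate $N^{-1/(3d)}$ for $d\ge3$, and at rate about $N^{-1/6}$ for $d\le2$. We give a short proof, which yields the rate $N^{-1/2}$ in every dimension. It is one maximum principle argument, with a smoothed Kantorovich–Rubinstein distance as the penalization. It uses no a priori estimate on either solution and no comparison theorem.

## 1. The result

### 1.1 Setting

Let $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$. Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d$, with the distance $W_1$. Write $\langle\phi,\sigma\rangle=\int\phi\,d\sigma$, and $\mu^{\mathbf x}=\frac1N\sum_i\delta_{x^i}$ for $\mathbf x\in(\mathbb T^d)^N$.

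Fix $k=\lfloor d/2\rfloor+3$. The real Sobolev space $\mathbb H^n$ has norm
$$\|\phi\|_n^2=\sum_{l\in\mathbb Z^d}(1+|l|^2)^n|\hat\phi(l)|^2,$$
with coefficients in the orthonormal Fourier basis. Its dual $\mathbb H^{-n}$ has norm $\|\cdot\|_{-n}$.

The data are $T>0$, $a\ge0$, $H:\mathbb T^d\times\mathbb R^d\times\mathcal P\to\mathbb R$ and $G:\mathcal P\to\mathbb R$. The limit equation is
$$-\partial_tv=\int\big[H(y,D_\mu v,\mu)+\operatorname{tr}D_yD_\mu v\big]\,\mu(dy)+a\operatorname{tr}\mathcal Hv,\qquad v(T,\cdot)=G.\tag{1}$$
Here $\mathcal Hv(t,\mu)$ is the Hessian at $z=0$ of $z\mapsto v(t,\tau_z\mu)$, where $\tau_z\mu$ is the translate of $\mu$ by $z$. The particle equation is
$$-\partial_tv^N=\frac1N\sum_iH(x^i,ND_{x^i}v^N,\mu^{\mathbf x})+\sum_i\Delta_{x^i}v^N+a\,\mathcal Cv^N,\qquad v^N(T,\mathbf x)=G(\mu^{\mathbf x}),\tag{2}$$
where $\mathcal C=\sum_{i,j}\operatorname{tr}D^2_{x^ix^j}$. A classical solution of (2) is continuous for $t\le T$ and of class $C^{1,2}$ for $t<T$.

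We use the notion of viscosity solution in [1]. A *test function* is a continuous function $\Phi(t,z,\mu)$ on $[0,T]\times\mathbb T^d\times\mathcal P$ whose derivatives $\partial_t\Phi$, $D_z\Phi$, $D_z^2\Phi$, $D_\mu\Phi$ and $D_yD_\mu\Phi$ exist and are continuous. An upper semicontinuous $u:[0,T]\times\mathcal P\to\mathbb R$ is a *subsolution* if $u(T,\cdot)\le G$ and, for every test function $\Phi$,
$$-\partial_t\Phi\le\int\big[H(y+z,D_\mu\Phi,\tau_z\mu)+\operatorname{tr}D_yD_\mu\Phi\big]\,\mu(dy)+a\Delta_z\Phi\tag{3}$$
at each local maximum of $u(t,\tau_z\mu)-\Phi(t,z,\mu)$ with $t<T$. Supersolutions are defined symmetrically, and a solution is both.

We assume the following.

- **(A1)** $|G(\mu)-G(\nu)|\le C_G\|\mu-\nu\|_{-k}$.
- **(A2)** $|H(x,p,\mu)-H(y,p,\nu)|\le K(1+|p|)\big(|x-y|+W_1(\mu,\nu)\big)$.
- **(A3)** For each $R>0$ there is $C_R$ such that, for all $\mu,\nu,x$ and all $|p|\le R$,
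$$\|H(\cdot,\cdot,\mu)\|_{C^k(\mathbb T^d\times B_R)}\le C_R,\qquad|H(x,p,\mu)-H(x,p,\nu)|\le C_R\|\mu-\nu\|_{-k}.$$
- **(A4)** $H$ is continuously differentiable in $\mu$. That is, there is a continuous function $\delta H(x,p,\mu,y)$ with
$$H(x,p,\nu)-H(x,p,\mu)=\int_0^1\big\langle\delta H(x,p,\mu+s(\nu-\mu),\cdot),\,\nu-\mu\big\rangle\,ds.$$

Assumption 1.1 of [1] implies (A1)–(A4). It states the Lipschitz bounds of (A1) and (A3) in the dual norm of $C^k$. These imply ours, because $\|\phi\|_k\le c\|\phi\|_{C^k}$ gives $\|\sigma\|_{C^{-k}}\le c\|\sigma\|_{-k}$.

**Theorem.** *Assume (A1)–(A4). There is a constant $C$, independent of $N$ and $a$, with the following property. Let $v^N$ be a classical solution of (2), $u$ a subsolution of (1), and $w$ a supersolution of (1). Then for all $t,\nu,\mathbf x$,*
$$\max\big\{u(t,\nu)-v^N(t,\mathbf x),\ v^N(t,\mathbf x)-w(t,\nu)\big\}\le C\big(W_1(\nu,\mu^{\mathbf x})+N^{-1/2}\big).\tag{4}$$
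*In particular, if $v$ is a viscosity solution of (1), then*
$$\sup_{t,\mathbf x}\big|v^N(t,\mathbf x)-v(t,\mu^{\mathbf x})\big|\le CN^{-1/2}.\tag{5}$$

Under the assumptions of [1], the solutions $v^N$ and $v$ exist [7]. Our proof uses only their definitions.

### 1.2 Previous results

Daudin, Jackson and Seeger [7] proved that (1) is well posed and that $v^N\to v$, without a rate. Bayraktar, Ekren and Zhang [1, Theorem 1.1] bounded the left side of (5) by $C\alpha(N)^{1/3}$, where
$$\alpha(N)=N^{-1/2}\ \ (d=1),\qquad\alpha(N)=N^{-1/2}\log N\ \ (d=2),\qquad\alpha(N)=N^{-1/d}\ \ (d\ge3).$$
To my knowledge, this is the best rate previously known in this generality. Bayraktar, Ekren, He and Zhang [3] recently obtained the same rate, by the same method, for a filtering problem.

For Hamiltonians convex in $p$, the control representation gives more. Daudin, Delarue and Jackson [6] obtained $N^{-1/2}$ for regular data without common noise. For $W_1$-Lipschitz costs with common noise, Cecchin, Daudin, Jackson and Martini [5] obtained an algebraic rate, and Munoz [9] obtained the optimal rate for $d\ge2$. Non-convex equations without idiosyncratic noise are treated in [8].

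### 1.3 What is new

Since $N^{-1/2}\le\alpha(N)^{1/3}$ for $N\ge2$, estimate (5) contains Theorem 1.1 of [1] and improves it in every dimension. The main contribution is the simpler proof. The argument in [1] uses:

- the bounds $|D^j_{x^i}v^N|\le C/N$ for $1\le j\le k$, which are the most technical part of [7], and a Hölder estimate in time;
- the comparison principle of [7];
- the Fournier–Guillin estimates for empirical measures;
- inf- and sup-convolutions of $v^N$ in time, translation and measure, together with Jensen's lemma.

We use none of these. Beyond elementary analysis we need only the Sobolev embedding and Moser's composition estimate on $\mathbb T^d$. The proof in [1] also uses the Sobolev embedding and a composition estimate.

The main purpose of the regularity theory in [1] is to bound the gradient of the penalization $\|\mu-\nu\|_{-k}^2/(2\varepsilon)$ at a contact point. We instead write this penalization as a maximum over potentials $\phi$ and *impose* the constraint $|D\phi|\le L$. Its gradient is then bounded by construction. What remains is to check that the constraint is compatible with the equation. This takes one time step of a viscous Hamilton–Jacobi equation on $\mathbb T^d$ (Lemma 3).

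Several ideas are borrowed. Negative Sobolev penalizations are due to Soner and Yan [10]. As in [1], the Laplacian absorbs the derivative lost in the Hamiltonian. The translation variable comes from [2]. Regularization in $\mathbb H^{-k}$, with the error balance $\varepsilon+1/(N\varepsilon)$, appears in [6]. Bertucci and Lions [4] use a different regularized Wasserstein distance as a test function.

## 2. Preliminaries

**Sobolev embedding.** Since $k>d/2+2$, the space $\mathbb H^k$ embeds continuously in $C^2(\mathbb T^d)$. Fix $c_0$ with $\|D\phi\|_\infty\le c_0\|\phi\|_k$. By duality,
$$\|\mu-\nu\|_{-k}\le c_0W_1(\mu,\nu).\tag{6}$$

**Moser's estimate** (see [11, Chapter 13, §3]). Let $n\ge1$, $F\in C^n(\mathbb T^d\times B_R)$, and $q\in\mathbb H^n(\mathbb T^d;\mathbb R^d)$ with $|q|\le R$. Then
$$\|F(\cdot,q(\cdot))\|_n\le C(d,n,R)\,\|F\|_{C^n}\,(1+\|q\|_n).\tag{7}$$
We recall why. A derivative of $F(\cdot,q)$ of order at most $n$ is a sum of derivatives of $F$ multiplied by products $\prod_iD^{j_i}q$ with $s=\sum_ij_i\le n$. The Gagliardo–Nirenberg inequality reads $\|D^jq\|_{L^{2n/j}}\le C\|q\|_\infty^{1-j/n}\|q\|_n^{j/n}$. With Hölder's inequality, it bounds the $L^2$ norm of each product by $C(d,n,R)\|q\|_n^{s/n}$.

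The following mean value lemma handles the dependence of $H$ on the measure.

**Lemma 1.** *Let $F:\mathcal P\to\mathbb R$ be continuously differentiable as in (A4), $A$-Lipschitz for $W_1$, and $B$-Lipschitz for $\|\cdot\|_{-k}$. For any $\mu,\nu\in\mathcal P$ there is $f\in\mathbb H^k$ with*
$$F(\nu)-F(\mu)=\langle f,\nu-\mu\rangle,\qquad\|Df\|_\infty\le A,\qquad\|f\|_k\le B.$$

*Proof.* Let $f$ be $\int_0^1\delta F(\mu+s(\nu-\mu),\cdot)\,ds$ minus its Lebesgue mean. This gives the identity. For $m,\beta,\beta'\in\mathcal P$,
$$\langle\delta F(m,\cdot),\beta-\beta'\rangle=\lim_{h\downarrow0}\frac{F((1-h)m+h\beta)-F((1-h)m+h\beta')}{h}.$$
Hence $\langle f,\beta-\beta'\rangle$ is bounded both by $AW_1(\beta,\beta')$ and by $B\|\beta-\beta'\|_{-k}$.

The first bound, applied to Dirac masses, shows that $f$ is $A$-Lipschitz. By scaling, the second gives $\langle f,\xi\rangle\le B\|\xi\|_{-k}$ for every signed measure $\xi$ of total mass zero. Take $\xi=(1-\Delta)^kf_n\,dx$, where $f_n$ is the Fourier sum of $f$ over $|l|\le n$. Then $\|f_n\|_k^2\le B\|f_n\|_k$, and we let $n\to\infty$. ∎

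## 3. The penalization

First set
$$L(t)=(1+c_0C_G)\,e^{(4K+1)(T-t)},\qquad R=L(0),$$
so that $1\le L\le R$ on $[0,T]$. By (A3) and (7), there is a constant $M\ge0$ such that
$$\big(\|H(\cdot,D\phi,\mu)\|_{k-1}+C_R\big)^2\le M\big(1+\|\phi\|_k^2\big)\tag{8}$$
for all $\mu\in\mathcal P$ and all $\phi\in\mathbb H^k$ with $\|D\phi\|_\infty\le R$. Next set
$$\eta(t)=N^{-1/2}e^{(M+1)t}.$$
For $t\in\mathbb R$ and $\sigma\in\mathbb H^{-k}$, define
$$\Psi(t,\sigma)=\max\Big\{\langle\phi,\sigma\rangle-\frac{\eta(t)}2\big(1+\|\phi\|_k^2\big)\ :\ \phi\in\mathbb H^k,\ \|D\phi\|_\infty\le L(t)\Big\}.\tag{9}$$

**Lemma 2.** *The maximizer $\phi_{t,\sigma}\in\mathbb H^k$ exists, is unique, and depends continuously on $(t,\sigma)$. The function $\Psi$ is $C^1$, its derivative in $\sigma$ is $\phi_{t,\sigma}$, and*
$$\Psi(t,\sigma+\xi)\le\Psi(t,\sigma)+\langle\phi_{t,\sigma},\xi\rangle+\frac{\|\xi\|_{-k}^2}{2\eta(t)}.\tag{10}$$
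*For $\mu,\nu\in\mathcal P$ we have $\Psi(t,\tau_z\nu-\tau_z\mu)=\Psi(t,\nu-\mu)$ and*
$$\Psi(t,\nu-\mu)\le L(t)W_1(\nu,\mu),\qquad G(\nu)-G(\mu)\le\Psi(T,\nu-\mu)+\tfrac12(1+C_G^2)\,\eta(T).\tag{11}$$

*Proof.* The set $\mathcal B=\{\psi\in\mathbb H^k:\|D\psi\|_\infty\le1\}$ is closed and convex. Completing the square shows that
$$J(\sigma)=\max_{\psi\in\mathcal B}\big\{\langle\psi,\sigma\rangle-\tfrac12\|\psi\|_k^2\big\}$$
is attained exactly at the projection $\pi(\sigma)$ onto $\mathcal B$ of the Riesz representative of $\sigma$. The map $\pi$ is $1$-Lipschitz. Using each maximizer as a competitor for the other gives
$$\langle\pi(\sigma),\xi\rangle\le J(\sigma+\xi)-J(\sigma)\le\langle\pi(\sigma+\xi),\xi\rangle.$$
So $J$ is $C^1$ with derivative $\pi$. By scaling,
$$\Psi(t,\sigma)=\eta L^2J\Big(\frac\sigma{\eta L}\Big)-\frac\eta2,\qquad\phi_{t,\sigma}=L\,\pi\Big(\frac\sigma{\eta L}\Big).$$
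This proves the regularity statements. It also shows that $\sigma\mapsto\phi_{t,\sigma}$ is $1/\eta$-Lipschitz, which gives (10).

The norm and the constraint in (9) are translation invariant, so $\Psi$ is too. The first bound in (11) holds because every admissible $\phi$ is $L(t)$-Lipschitz. For the second, choose $\phi$ with $\|\phi\|_k\le C_G$ and $\langle\phi,\nu-\mu\rangle=C_G\|\nu-\mu\|_{-k}$. It is admissible at time $T$, since $c_0C_G\le L(T)$. Now apply (A1). ∎

For $\phi\in C^2(\mathbb T^d)$ and $\mu\in\mathcal P$, put
$$\mathcal F(\phi,\mu)=\int\big[\Delta\phi(y)+H(y,D\phi(y),\mu)\big]\,\mu(dy).$$
The next lemma is the main step.

**Lemma 3.** *Let $t\in[0,T]$, $\mu,\nu\in\mathcal P$, $\sigma=\nu-\mu$ and $\phi=\phi_{t,\sigma}$. Then*
$$\partial_t\Psi(t,\sigma)+\mathcal F(\phi,\nu)-\mathcal F(\phi,\mu)\le0.$$

*Proof.* Write $L=L(t)$. Apply Lemma 1 to $F(m)=\int H(y,D\phi(y),m)\,\nu(dy)$. By (A2)–(A4), we obtain $f$ with $\|Df\|_\infty\le2KL$ and $\|f\|_k\le C_R$ such that
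$$\mathcal F(\phi,\nu)-\mathcal F(\phi,\mu)=\langle\Delta\phi+g,\sigma\rangle,\qquad g:=H(\cdot,D\phi,\mu)+f.\tag{12}$$
For small $h>0$, we use the smooth function
$$\phi_h=e^{h\Delta}(\phi+hg)$$
as a competitor in (9) at time $t-h$.

*The competitor is admissible.* The function $g$ is $C^1$, and $Dg=D^2\phi\,b+r$, where
$$b=D_pH(\cdot,D\phi,\mu),\qquad r=D_xH(\cdot,D\phi,\mu)+Df.$$
Here $b$ is bounded, and $|r|\le4KL$ by (A2). Since $D^2\phi$ is uniformly continuous,
$$D(\phi+hg)(y)=D\phi\big(y+hb(y)\big)+h\,r(y)+o(h)$$
uniformly in $y$. The heat semigroup does not increase Lipschitz constants. So for small $h$,
$$\|D\phi_h\|_\infty\le L+4KLh+o(h)\le Le^{(4K+1)h}=L(t-h).$$

*Its penalty is no larger.* Fix $l\in\mathbb Z^d$ and put $\omega=1+|l|^2$. By Cauchy–Schwarz and $1+h\omega\le e^he^{h|l|^2}$,
$$|\hat\phi_h(l)|^2\le e^{-2h|l|^2}(1+h\omega)\Big(|\hat\phi(l)|^2+\frac h\omega|\hat g(l)|^2\Big)\le e^h\Big(|\hat\phi(l)|^2+\frac h\omega|\hat g(l)|^2\Big).$$
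Multiply by $\omega^k$, sum over $l$, and use (8):
$$1+\|\phi_h\|_k^2\le e^h\big(1+\|\phi\|_k^2+h\|g\|_{k-1}^2\big)\le e^{(M+1)h}\big(1+\|\phi\|_k^2\big).$$
In other words, $\eta(t-h)(1+\|\phi_h\|_k^2)\le\eta(t)(1+\|\phi\|_k^2)$.

These two facts give
$$\Psi(t-h,\sigma)-\Psi(t,\sigma)\ge\langle\phi_h-\phi,\sigma\rangle.$$
Since $\Delta\phi$ and $g$ are continuous,
$$\frac{\phi_h-\phi}h=\frac1h\int_0^he^{s\Delta}\Delta\phi\,ds+e^{h\Delta}g\ \longrightarrow\ \Delta\phi+g$$
uniformly as $h\downarrow0$. Hence $-\partial_t\Psi(t,\sigma)\ge\langle\Delta\phi+g,\sigma\rangle$. By (12), this is the claim. ∎

## 4. Proof of the theorem

It suffices to bound $u-v^N$. Indeed, $-w$ is a subsolution and $-v^N$ solves (2) for the data $-H(x,-p,\mu)$ and $-G$, which satisfy the same assumptions.

Let $\kappa=(dc_0^2+1)N^{-1/2}$, and consider
$$\Theta(t,m,\mathbf x)=u(t,m)-v^N(t,\mathbf x)-\Psi(t,m-\mu^{\mathbf x})-\kappa(T-t).$$
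This function is upper semicontinuous on the compact space $[0,T]\times\mathcal P\times(\mathbb T^d)^N$. It therefore attains its maximum at some point $(\bar t,\nu,\bar{\mathbf x})$. Put
$$\mu=\mu^{\bar{\mathbf x}},\qquad\sigma=\nu-\mu,\qquad\phi=\phi_{\bar t,\sigma}.$$
We claim that $\bar t=T$. Suppose instead that $\bar t<T$. Below, derivatives of $v^N$ are evaluated at $(\bar t,\bar{\mathbf x})$.

**Step 1: the limit equation.** Write $\bar{\mathbf x}+z=(\bar x^1+z,\dots,\bar x^N+z)$, and define
$$\Phi(t,z,m)=v^N(t,\bar{\mathbf x}+z)+\Psi(t,m-\mu)+\kappa(T-t).$$
By Lemma 2 and (6), its linear derivative in $m$ is $\phi_{t,m-\mu}$, which is continuous in $(t,m)$ with values in $C^2$. So $D_\mu\Phi=D\phi_{t,m-\mu}$ and $D_yD_\mu\Phi=D^2\phi_{t,m-\mu}$ are continuous. Thus $\Phi$ is a test function, after multiplication by a time cutoff that equals $1$ near $\bar t$ and $0$ near $T$.

By translation invariance of $\Psi$,
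$$u(t,\tau_zm)-\Phi(t,z,m)=\Theta(t,\tau_zm,\bar{\mathbf x}+z).$$
This is maximal at $(t,z,m)=(\bar t,0,\nu)$. At that point $\Delta_z\Phi=\mathcal Cv^N$, so (3) gives
$$-\partial_tv^N-a\,\mathcal Cv^N\le\partial_t\Psi(\bar t,\sigma)+\mathcal F(\phi,\nu)-\kappa.\tag{13}$$

**Step 2: the particle equation.** Let $\mathbf x$ be obtained from $\bar{\mathbf x}$ by replacing $\bar x^i$ with $\bar x^i+y$. Then $\nu-\mu^{\mathbf x}=\sigma+\xi$, where
$$\xi=\frac1N(\delta_{\bar x^i}-\delta_{\bar x^i+y}),\qquad\|\xi\|_{-k}\le\frac{c_0|y|}N.$$
Maximality of $\Theta$ and (10) give
$$v^N(\bar t,\mathbf x)-v^N(\bar t,\bar{\mathbf x})\ \ge\ \Psi(\bar t,\sigma)-\Psi(\bar t,\sigma+\xi)\ \ge\ \frac{\phi(\bar x^i+y)-\phi(\bar x^i)}N-\frac{c_0^2|y|^2}{2\eta(\bar t)N^2}.$$
The two outer expressions are $C^2$ in $y$ and vanish at $y=0$. Therefore
$$ND_{x^i}v^N=D\phi(\bar x^i),\qquad\Delta_{x^i}v^N\ge\frac{\Delta\phi(\bar x^i)}N-\frac{dc_0^2}{\eta(\bar t)N^2}.$$
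Insert these into (2) and use $\eta(\bar t)\ge N^{-1/2}$:
$$-\partial_tv^N-a\,\mathcal Cv^N\ge\mathcal F(\phi,\mu)-dc_0^2N^{-1/2}.\tag{14}$$

**Step 3: conclusion.** The left sides of (13) and (14) coincide. Hence
$$N^{-1/2}\le\partial_t\Psi(\bar t,\sigma)+\mathcal F(\phi,\nu)-\mathcal F(\phi,\mu),$$
which contradicts Lemma 3. So $\bar t=T$.

The terminal conditions and (11) now give
$$\max\Theta\le G(\nu)-G(\mu)-\Psi(T,\sigma)\le\tfrac12(1+C_G^2)\,\eta(T).$$
By the first bound in (11), it follows that for all $t,m,\mathbf x$,
$$u(t,m)-v^N(t,\mathbf x)\le R\,W_1(m,\mu^{\mathbf x})+\Big[(dc_0^2+1)T+\tfrac12(1+C_G^2)e^{(M+1)T}\Big]N^{-1/2}.$$
Neither $R$ nor $M$ depends on $N$ or $a$. This proves (4). Taking $u=w=v$ and $\nu=\mu^{\mathbf x}$ in (4) gives (5). ∎

## 5. Two remarks

**Comparison is a corollary.** Given $\nu$, choose empirical measures converging to $\nu$ as $N\to\infty$, and add the two bounds in (4). This gives $u\le w$. So, granted classical solvability of (2), the comparison principle that is an input in [1] is a consequence here.

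**The exponent $1/2$ is optimal under (A1)–(A4).** Take $H=0$, $a=0$ and $G(\mu)=|\int\sin y_1\,\mu(dy)|$. The function $v(t,\mu)=e^{-(T-t)}G(\mu)$ is constant along solutions of the heat equation. Differentiating test functions along these solutions shows that $v$ is a viscosity solution of (1). It satisfies $v(0,\delta_0)=0$.

On the other hand, let $Z_1,Z_2,\dots$ be independent standard Gaussian variables. The central limit theorem gives
$$v^N(0,\mathbf 0)=\mathbb E\Big|\frac1N\sum_{i=1}^N\sin\big(\sqrt{2T}\,Z_i\big)\Big|\sim cN^{-1/2},\qquad c>0.$$
This $G$ is not differentiable, so we do not claim optimality within the smaller class of data considered in [1].

## References

1. E. Bayraktar, I. Ekren, X. Zhang, *Convergence rate of particle system for second-order PDEs on Wasserstein space*, arXiv:2408.06013.
2. E. Bayraktar, I. Ekren, X. Zhang, *Comparison of viscosity solutions for a class of second order PDEs on the Wasserstein space*, arXiv:2309.05040.
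3. E. Bayraktar, I. Ekren, X. He, X. Zhang, *Quantitative particle approximation for controlled nonlinear filtering*, arXiv:2608.00686.
4. C. Bertucci, P.-L. Lions, *An approximation of the squared Wasserstein distance and an application to Hamilton–Jacobi equations*, arXiv:2409.11793.
5. A. Cecchin, S. Daudin, J. Jackson, M. Martini, *Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise*, arXiv:2409.14053.
6. S. Daudin, F. Delarue, J. Jackson, *On the optimal rate for the convergence problem in mean field control*, arXiv:2305.08423.
7. S. Daudin, J. Jackson, B. Seeger, *Well-posedness of Hamilton–Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise*, arXiv:2312.02324.
8. S. Daudin, J. Jackson, B. Seeger, *Error estimates for finite-dimensional approximations of Hamilton–Jacobi–Bellman equations on the Wasserstein space*, arXiv:2510.02652.
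9. S. Munoz, *The optimal rate of convergence in mean field control via recoupled shadow flows*, arXiv:2607.11062.
10. H. M. Soner, Q. Yan, *Viscosity solutions for McKean–Vlasov control on a torus*, SIAM J. Control Optim. 62 (2024).
11. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
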